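# Next-to-leading logarithms to all post-Newtonian orders in the gravitational-wave flux and phase of compact binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** For arbitrary masses, the energy flux of non-spinning compact binaries on quasi-circular orbits is known to 4.5 post-Newtonian (4.5PN) order. At higher orders, the terms known for all masses are essentially the leading logarithms $x^{3n}\ln^n x$ of the frequency parameter $x$ and their first tail correction. We obtain the next-to-leading sequences, $x^{3n+1}\ln^n x$ and $x^{3n+5/2}\ln^n x$, in closed form for every $n$ and every mass ratio, in both the flux and the phase. The method is a non-linear renormalization-group flow for the multipole moments of a source and the tidal moments of its own back-scattered radiation. We classify the terms of this flow and determine all those needed at next-to-leading order, which also resums the tails-of-memory of a general source. The 4PN logarithm of the flux and the all-order leading logarithms of the binding energy are recovered without any fitted parameter.

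## 1 Physical introduction

### 1.1 Logarithms in the energy flux

The multipolar-post-Minkowskian (MPM) expansion, matched to a post-Newtonian (PN) source, gives the flux and phase of circular compact binaries to 4.5PN order (Blanchet et al. 2023). The formalism is reviewed by Blanchet (2024), cited below as B24. The complete 5PN term is unknown, but logarithmic terms can be reached at any order, because they arise from the region between the orbital scale and the wavelength.

We set $G=c=1$. The total mass is $m$, the symmetric mass ratio is $\nu$, and $\mu=m\nu$. We put $x=(m\Omega)^{2/3}$, where $\Omega$ is half the angular frequency of the $(2,2)$ mode. We say that a term $x^p\ln^n x$ has **degree** $p-3n$. Collecting terms of equal degree, the flux reads

$$
\mathcal F=\frac{32}{5}\nu^2x^5\sum_{d}x^d\,F_d(y),\qquad y\equiv x^3\ln x . \tag{1}
$$

Each power series $F_d$ contains one coefficient at each of the orders $(d+3n)$PN. Two of these series are independent of $\nu$ and are known (Goldberger and Ross 2010; Munna and Evans 2019):

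$$
F_0=e^{by},\qquad F_{3/2}=4\pi e^{by},\qquad b\equiv-\frac{856}{105}. \tag{2}
$$

They come from repeated tails-of-tails (Blanchet 1998). The next-to-leading series $F_1$ and $F_{5/2}$ depend on $\nu$. Black-hole perturbation theory gives them for $\nu=0$ (Fujita 2012; Munna and Evans 2020). Munna and Evans also conjectured a form for the correction of order $\nu$.

Ivanov et al. (2025) resummed the logarithms due to the mass and angular momentum of the source; see also Cipriani et al. (2026) and Almeida et al. (2026). As Ivanov et al. point out, their formula is incomplete from 4PN order on, because it omits the tails-of-memory (Trestini and Blanchet 2023). The binary also responds to its own tail field (Blanchet and Damour 1988). Blanchet et al. (2020) resummed that effect in the binding energy. For scalar waves, Chang et al. (2026) derived the mixing of a radiative multipole with a linear tidal response, building on Caron-Huot et al. (2025).

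### 1.2 Overview of the results

We determine $F_1$ and $F_{5/2}$ exactly in $\nu$ (Theorem 3), together with the corresponding terms of the phase (Theorem 4). For instance, the flux contains at 7PN order

$$
-\left(\frac{52525903}{617400}+\frac{351290323}{463050}\,\nu\right)x^7\ln^2x . \tag{3}
$$

This coefficient does not follow from exponentiating the 4PN logarithm, since part of that logarithm runs with twice the usual exponent.

The use of a renormalization group for multipole moments is due to Goldberger and Ross (2010). The linear mixing with tidal moments is taken from the works just cited. The new steps are a classification of the non-linear terms of the flow (Theorem 1), their determination at next-to-leading order (Theorem 2), and the solution for a binary.

Like the formalism they extend, these results concern formal asymptotic series, under the hypotheses of Sect. 2.1. They do not complete a new PN order, and we do not determine $F_2$.

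## 2 Post-Newtonian isolated sources

### 2.1 Source and tidal moments in the buffer zone

We adopt the following standard hypotheses.

1. The PN and MPM expansions are formal series that obey the matching equation (B24, Sect. 2.2.1).
2. The source is self-gravitating, with mass $M$, size $r_s$ and characteristic frequency $1/\lambda$. Thus $x\sim M/r_s\sim(r_s/\lambda)^2$.
3. Hereditary integrals are treated adiabatically. Oscillating integrands give functions of the current frequencies and their time derivatives. Non-oscillating integrands only update the mass, momentum, angular momentum and asymptotic frame.

We use the multi-index notation of B24. Angle brackets denote the symmetric trace-free part, and a superscript $(p)$ denotes $p$ time derivatives.

In the buffer zone $r_s\ll r\ll\lambda$, the linearized vacuum equations have two families of solutions, up to gauge. The first consists of half-retarded plus half-advanced waves, with *source moments* $M_L,S_L$. The second consists of solutions regular at the origin, with *tidal moments* $\mathcal E_L,\mathcal B_L$ for $\ell\geq2$. We write the latter in a harmonic gauge in which they vanish like $r^\ell$ (Zhang 1986). The Newtonian potential is

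$$
U=\sum_{\ell}\frac{(-)^\ell}{\ell!}M_L\,\partial_L\frac1r+\sum_{\ell\ge2}\frac1{\ell!}\,\mathcal E_L\,x^L . \tag{4}
$$

We call $S_L$ and $\mathcal B_L$ magnetic moments.

We iterate these solutions with the time-symmetric operator of instantaneous potentials and the finite-part regulator $(r/r_0)^B$ (B24, Sect. 2.3.1). Every term of the result is $r^k\hat n_L\ln^j(r/r_0)$ times a monomial in the moments and their derivatives, all taken at the same time. The gauge condition is restored at each step by a homogeneous solution. Its only obstruction gives the laws of motion of the lowest moments (Thorne and Hartle 1985), which have the form

$$
M^{(1)}\sim M^{(1)}_{ab}\mathcal E_{ab},\qquad S_i^{(1)}\sim\epsilon_{iab}M_{ac}\mathcal E_{bc},\qquad M_i^{(2)}\sim M_{ab}\mathcal E_{iab}, \tag{5}
$$

up to terms of the same or higher order.

This is the general solution in the buffer zone. Indeed, any other solution first differs from it by a linearized solution, which can be absorbed into the moments and the coordinates. The same argument applies to a change of $r_0$. Hence, for a fixed physical field, every moment $X$ obeys a flow equation

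$$
r_0\frac{dX}{dr_0}=\text{a sum of monomials in the moments and their time derivatives}. \tag{6}
$$

The right side is local in time, because the moments are read off a linearized solution without any time integration. It is dimensionally homogeneous. It is also invariant under rotations, parity and time reversal, since the iteration is.

The matching supplies two boundary conditions for (6).

**Near zone.** Given the tidal moments, the PN iteration expresses the equations of motion and the source moments as local functionals of the matter variables. The only logarithm is $\ln(r_s/r_0)$. At Newtonian order the tidal field acts through (4), and the source moments have their usual expressions. Explicit tidal corrections to these expressions are of relative order $\mathcal E_{ij}r_s^2$.

**Far zone.** Given the source moments, the absence of incoming radiation fixes the radiative moments $U_L,V_L$ and the tidal moments. In particular (B24, Sect. 2.3.4),

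$$
\mathcal E_{ij}=-\frac25M^{(5)}_{ij}-\frac85M\int_0^\infty d\tau\,M^{(7)}_{ij}(t-\tau)\left[\ln\frac{\tau}{2r_0}+\text{const}\right]+\cdots . \tag{7}
$$

The only logarithms are $\ln(\lambda/r_0)$ and $\ln(\lambda/b_0)$. The constant $b_0$ sets the origin of retarded time, so we may choose $b_0=\lambda$.

We apply the first condition at $r_0=r_s$ and the second at $r_0=\lambda$. Neither then contains a large logarithm. All powers of $\ln x$ come from integrating (6) over the interval

$$
\Lambda=\ln(\lambda/r_s)=-\tfrac12\ln x+O(1).
$$

### 2.2 Counting the logarithms

In units where $r_s=1$, we assign the following nominal degrees:

$$
M_L:\ 1,\qquad S_L:\ \tfrac32,\qquad \mathcal E_L:\ \ell,\qquad \mathcal B_L:\ \ell+\tfrac12,\qquad \partial_t:\ \tfrac12 . \tag{8}
$$

One integration over $\ln r_0$ lowers the degree by at most 3. The **excess** of a quantity is its degree minus its nominal degree.

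Consider a monomial in the flow of a moment of rank $K$. Let $a$ be its number of source factors, $s$ its number of magnetic factors, and $K+\delta$ the sum of the ranks of all its factors. Put $\sigma=1$ if the flowing moment is magnetic, and $\sigma=0$ otherwise.

**Theorem 1.** *For $r_s\le r_0\le\lambda$, no moment has negative excess. After integration, a monomial of (6) contributes with excess at least*

$$
\eta=\tfrac32(a-a_0)+\tfrac12(\delta+s-\sigma), \tag{9}
$$

*where $a_0=3$ in the flow of a source moment and $a_0=2$ in the flow of a tidal moment. For every monomial that occurs, $\eta$ is a non-negative integer.*

For the proof, let $p$ be the number of time derivatives and $k$ the sum of the ranks of the tidal factors. Source moments have length dimension $\ell+1$, and tidal moments have dimension $-\ell$. Homogeneity therefore gives

$$
p=\delta-2k+a-1\quad\text{(source)},\qquad p=\delta-2k+a+2K\quad\text{(tidal)}. \tag{10}
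$$

The integrated monomial has degree at least $a+k+\tfrac12(s+p)-3$. Subtracting the nominal degree and using (10) gives (9).

Rotation invariance requires $\delta\ge0$. Parity requires $\delta+s-\sigma$ to be even, so this number is non-negative. Time reversal requires $p+s-\sigma$ to be even. Hence $p-\delta$ is even. By (10), $a$ is odd in the flow of a source moment and even in the flow of a tidal moment. It remains to exclude $a=0$ and $a=1$.

We use the following remark, which will be needed again. *If a family of solutions can be written in some coordinates as a formal series without logarithms, the flow vanishes on that family.* Indeed, the moments $X(r_0)$ are then series in the parameters of the family, with coefficients polynomial in $\ln r_0$. A rescaling of all lengths maps the family to itself and multiplies $r_0$ by a constant. These polynomials must therefore be constant.

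For $a=0$ the field is a Taylor series in $x^i$, which has no logarithms. For $a=1$ the field is a linear perturbation of such a Taylor series. Consider the space spanned by the functions $f(t)\,\partial_Lr^{2j-1}$ with $j\ge0$. It contains the time-symmetric multipolar waves. It is stable under differentiation, under multiplication by $x^i$, and under inversion of the Laplacian, because

$$
x^ir^{2j-1}=\frac{\partial_ir^{2j+1}}{2j+1},\qquad \Delta\,\partial_Lr^{2j+1}=(2j+1)(2j+2)\,\partial_Lr^{2j-1}.
$$

The iteration at first order in the source moments can thus be done within this space, without logarithms. So $a\ge a_0$, and $\eta$ is a non-negative integer.

Finally we check the boundary values. At $r_0=\lambda$ the tidal moments are sums of terms with $a\ge1$ and no large logarithm, so their excess is at least $3a/2$. Relative to the Newtonian force, the force due to $\mathcal E_L$ has degree $\ell-1\ge1$, and that due to $\mathcal B_L$ has degree $\ell$. The source moments at $r_0=r_s$ therefore have non-negative excess. Each iteration raises the power of $x$, and the theorem follows by induction on that power.

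The lowest moments are better behaved than this bound suggests. By (5), $M^{(1)}$ has excess 2 and $S_i^{(1)}$ has excess 1. In the centre-of-mass frame $M_i$ has excess 2. The flows of $M$ and $S_i$ begin with the couplings $M\times M_{ab}\times M_{cd}$, at excess 2 and 1 respectively.

A change of $r_0$ may also redshift, accelerate or rotate the frame. These effects are the regular solutions of ranks $K=0,1$, to which (9) applies. Their first terms are of the types $M_{ab}M_{ab}$, $M_{ab}M_{iab}$ and $\epsilon_{iab}M_{ac}M_{bc}$, with the derivatives prescribed by (10). Each changes the frequency or the Newtonian force by a relative amount of degree 2.

### 2.3 The flow equations at next-to-leading order

We put $\beta_2=-214/105$ and $\beta_3=-26/21$, so that $b=4\beta_2$. We also abbreviate

$$
[p,q]\equiv M^{(p)}_{a\langle i}M^{(q)}_{j\rangle a}.
$$

**Theorem 2.** *In the centre-of-mass frame,*

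$$
r_0\frac{dM_{ij}}{dr_0}=\beta_2M^2M^{(2)}_{ij}-\frac43M\,\epsilon_{ab\langle i}S_aM^{(3)}_{j\rangle b}+\frac47M\Big(5[0,4]-6[1,3]+3[2,2]\Big), \tag{11a}
$$

$$
r_0\frac{d\mathcal E_{ij}}{dr_0}=\frac85M\,M^{(6)}_{ij}-\beta_2M^2\mathcal E^{(2)}_{ij}, \tag{11b}
$$

$$
r_0\frac{dM_{ijk}}{dr_0}=\beta_3M^2M^{(2)}_{ijk},\qquad r_0\frac{dS_{ij}}{dr_0}=\beta_2M^2S^{(2)}_{ij}. \tag{11c}
$$

*The omitted terms contribute with excess at least 2 in (11a), and at least 1 in (11b) and (11c).*

We first list the possible monomials. For $\eta\le1$ we must have $a=a_0$. By (10), a tidal factor in the flow of a source moment then requires $k\le1+\delta/2$. Factors of $M_i$ and derivatives of $M$ can be dropped, since they have excess 2.

At $\eta=0$ this leaves only the couplings of $M^2$ to the flowing moment itself, and the coupling $M\,M_{ij}^{(6)}$ in the flow of $\mathcal E_{ij}$. At $\eta=1$, the flow of $M_{ij}$ has $\delta+s=2$, which gives three cases.

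- For $\delta=0$ and $s=2$, the coupling is $M S_{\langle i}S_{j\rangle}$ with two time derivatives. These act on $M$ or $S_i$, so the excess is at least 2.
- For $\delta=s=1$, the coupling is $M\,\epsilon_{ab\langle i}S_aM^{(3)}_{j\rangle b}$.
- For $\delta=2$ and $s=0$, the couplings are $M[0,4]$, $M[1,3]$, $M[2,2]$ and one term without derivatives, $C\,M^2M_{a\langle i}\mathcal E_{j\rangle a}$.

We now find the coefficients.

**Terms without tidal factors.** The first term of (11b) is the derivative of (7). The others follow from the fact that the radiative moments do not depend on $r_0$. The tails-of-tails in $U_{ijk}$ and $V_{ij}$ (B24, Sect. 2.4.5) give (11c).

For $U_{ij}$ we differentiate the 3PN and 4PN terms of the same section, the latter due to Trestini and Blanchet (2023). They are written in terms of the canonical MPM moment $M_{ij}^{\rm can}$. Holding that moment fixed,

$$
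\begin{aligned}
r_0\frac{\partial U_{ij}}{\partial r_0}={}&-\beta_2M^2M^{(4)}_{ij}+\frac43M\epsilon_{ab\langle i}S_aM^{(5)}_{j\rangle b}\\
&+\frac M7\Big\{-4[3,3]+16[2,4]+20[1,5]-4[0,6]\\
&\qquad\quad+\int^t\!dt'\,\big(20[3,4]+24[2,5]+20[1,6]+8[0,7]\big)\Big\}.
\end{aligned} \tag{12}
$$

The integrand is the time derivative of $8[0,6]+12[1,5]+12[2,4]+4[3,3]$. The braces therefore equal

$$
4[0,6]+32[1,5]+28[2,4]=4\frac{d^2}{dt^2}\Big([0,4]+6[1,3]-3[2,2]\Big). \tag{13}
$$

Since $U_{ij}=M_{ij}^{{\rm can}\,(2)}+\cdots$, the flow of $M_{ij}^{\rm can}$ must cancel (12). Its terms with two quadrupoles are thus $-\frac47M([0,4]+6[1,3]-3[2,2])$.

The canonical moment differs from our $M_{ij}$. Larrouturou et al. (2022, Eq. (2.14)) found the non-local part of the 4PN quadrupole in coordinates where the near-zone tail field reduces to the potential $\frac12\mathcal E_{ij}x^ix^j$. In those coordinates our $M_{ij}$ is local at this order. The difference between the two moments is a far-zone quantity, whose logarithm can only have the scale $r_0$. Their result therefore gives

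$$
M^{\rm can}_{ij}=M_{ij}+\frac{24}{7}M\,M_{a\langle i}\int_0^\infty d\tau\,\ln\frac{\tau}{2r_0}\,M^{(5)}_{j\rangle a}(t-\tau)+\cdots, \tag{14}
$$

where the dots contain no logarithm at this order. This adds $\frac{24}{7}M[0,4]$ to the flow and produces the coefficients in (11a).

**The second term of (11b).** Even-parity quadrupolar perturbations of the Schwarzschild metric with frequency $\omega$ obey a second-order radial equation. The flow acts on the pair $(M_{ij},\mathcal E_{ij})$ as a $2\times2$ matrix.

The Wronskian of two solutions equals the determinant of their two pairs of moments times a normalization factor. That factor could contain $r_0$ only through $\ln(r/r_0)$. It does not depend on $r$, so it does not depend on $r_0$. The determinant is therefore invariant under the flow, and the matrix is traceless. This gives the coefficient $-\beta_2$.

**The coefficient $C$.** This term would first affect the flux at order $\nu x^7\ln^2x$, so no existing PN calculation determines it. Since it has no time derivative, static fields suffice. We use the Weyl solutions, as Gürlebeck (2015) did for tidally distorted black holes:

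$$
ds^2=-e^{2\psi}dt^2+e^{-2\psi}\left[e^{2\kappa}(d\rho^2+dz^2)+\rho^2d\varphi^2\right],
$$

$$
\psi=-\frac MR-\left(\frac{A}{R^3}+A'R^2\right)P_2(\cos\theta),\qquad R^2=\rho^2+z^2. \tag{15}
$$

The function $\psi$ is harmonic in flat space. The function $\kappa$ follows by quadrature from

$$
\partial_\rho\kappa=\rho\left[(\partial_\rho\psi)^2-(\partial_z\psi)^2\right],\qquad \partial_z\kappa=2\rho\,\partial_\rho\psi\,\partial_z\psi .
$$

The products of the three terms of $\psi$ contribute to $R\,\partial_R\kappa$ with the powers $R^{-6}$, $R^{-4}$, $R^{-2}$, $R^{-1}$, $R$ and $R^4$. There is no power $R^0$, so $\kappa$ contains no logarithm.

By the remark in Sect. 2.2, the flow vanishes on this family. At lowest order, $A$ and $A'$ are the amplitudes of axisymmetric tensors $M_{ij}$ and $\mathcal E_{ij}$. For such tensors $M_{a\langle i}\mathcal E_{j\rangle a}\neq0$. The term $C$ is the only one that contributes to the flow of $M_{ij}$ at order $M^2AA'$, because monomials with $a=1$ are absent. Hence $C=0$, which completes the proof.

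### 2.4 Resummed tails and tails-of-memory

Let $M_{ij}=\sum_\omega M^\omega_{ij}e^{-i\omega t}$ be the quadrupole at $r_0=r_s$, and put $\gamma_\omega=\beta_2M^2\omega^2$. At excess zero, each component runs as $(r_0/r_s)^{-\gamma_\omega}$. We insert this into the remaining terms of (11a) and use

$$
\gamma_{\omega_1+\omega_2}-\gamma_{\omega_1}-\gamma_{\omega_2}=2\beta_2M^2\omega_1\omega_2 .
$$

The quadrupole at $r_0=\lambda$ is then

$$
\begin{aligned}
M^\omega_{ij}(\lambda)=e^{-\gamma_\omega\Lambda}\Big\{&M^\omega_{ij}-\frac{4i}{3}M\omega^3\Lambda\,\epsilon_{ab\langle i}S_aM^\omega_{j\rangle b}\\
&+\frac47M\!\!\sum_{\omega_1+\omega_2=\omega}\!\!\big(5\omega_2^4-6\omega_1\omega_2^3+3\omega_1^2\omega_2^2\big)\,\frac{e^{2\beta_2M^2\omega_1\omega_2\Lambda}-1}{2\beta_2M^2\omega_1\omega_2}\,M^{\omega_1}_{a\langle i}M^{\omega_2}_{j\rangle a}\Big\}.
\end{aligned} \tag{16}
$$

The fraction is to be read as $\Lambda$ when $\omega_1\omega_2=0$. The second line sums the highest logarithms of all the interactions $M^{2n+1}\times M_{ij}\times M_{kl}$.

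The value of $\mathcal E_{ij}$ at $r_0=\lambda$ has excess $3/2$. At excess zero we therefore integrate (11b) inward from a vanishing boundary value, which gives

$$
\mathcal E^\omega_{ij}(r_s)=\frac85M\omega^6\,\frac{1-e^{-2\gamma_\omega\Lambda}}{2\gamma_\omega}\,M^\omega_{ij}. \tag{17}
$$

The exponent is doubled because the field runs once on its way out and once on its way back.

## 3 Compact binary systems

### 3.1 Reduction to circular orbits

We now consider two non-spinning bodies, with $r_s$ equal to their current separation $r_{12}$ and $\lambda=1/\Omega$. Three kinds of terms drop out through degree $5/2$.

**Internal structure.** Ultraviolet divergences that can be absorbed into shifts of the world-lines leave no logarithm in $\mathcal F(x)$. The others renormalize tidal couplings and are governed by a flow of the form (6) around each body. The static quadrupolar coupling enters at 5PN order and does not run, by (15). Each step of that flow brings at least two more powers of the mass of the body, and so costs at least 3PN orders. These effects thus have degree at least 5. Horizon absorption starts at 4PN order and has degree at least 4.

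**Memory.** Under hypothesis 3, the accumulated memory shifts the retarded time by a direction-dependent amount of order $m\nu x$. Since the flux evolves on the time scale $m/(\nu x^4)$, this changes $\mathcal F(x)$ by a relative amount of order $\nu^2x^5$.

**Time-odd terms.** Time reversal combined with a reflection maps a circular orbit to itself. It preserves the flow and the near-zone relations, and it leaves the function $\mathcal F(x)$ unchanged. The far-zone relations split into even and odd terms under this map. Hence $\mathcal F(x)$ contains only products of an even number of odd terms.

The lowest odd term is the phase of the 1.5PN tail, of relative degree $3/2$. The 2.5PN terms of $U_{ij}$ and the radiation-reaction force are odd and have relative degree $5/2$. Any product of two odd terms therefore has degree at least 3. We may drop all odd terms and take the orbit to be exactly circular.

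The far-zone relations now reduce to two statements. First, the even part of $\mathcal E_{ij}(\lambda)$ has excess 3 and is negligible. Second, each mode $(\ell,\mathsf m)$ with $\mathsf m>0$ is the corresponding moment at $r_0=\lambda$, multiplied by the even part $1+\pi M\mathsf m\Omega$ of the tail factor. The flux in that mode is thus multiplied by

$$
1+2\pi\,\mathsf m\,x^{3/2}\left(1-\tfrac12\nu x\right), \tag{18}
$$

where we used $M=m(1-\nu x/2)$ up to terms of excess 2. Since the flow and the near-zone relations give only integer degrees, (18) is the only source of half-integer degrees through $5/2$.

A mass moment of rank $\ell$ enters the flux at relative degree $\ell-2$, and a current moment at relative degree $\ell-1$. We therefore need $M_{ij}$ through excess 1, and $M_{ijk}$ and $S_{ij}$ at excess 0. This is the accuracy of Theorem 2.

### 3.2 The energy flux

**Theorem 3.** *The flux (1) contains no term of negative degree or of degree $1/2$. The series $F_0$ and $F_{3/2}$ are given by (2). For every mass ratio,*

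$$
F_1=\mathcal A(y)+(1-4\nu)\left[\frac{1}{36}e^{-\frac{214}{105}y}+\frac{1215}{896}e^{-\frac{78}{7}y}+\frac{1}{8064}e^{-\frac{26}{21}y}\right], \tag{19a}
$$

$$
\frac{F_{5/2}}{\pi}=4\mathcal A(y)-2\nu e^{by}+(1-4\nu)\left[\frac{1}{18}e^{-\frac{214}{105}y}+\frac{3645}{448}e^{-\frac{78}{7}y}+\frac{1}{4032}e^{-\frac{26}{21}y}\right], \tag{19b}
$$

*where*

$$
\mathcal A(y)=e^{by}\left[-\frac{107}{21}+\frac{55}{21}\nu+\frac{56}{5}\nu y-\frac{448}{107}\nu\left(e^{by}-1\right)\right]. \tag{19c}
$$

The first statement follows from Theorem 1 and Sect. 3.1. For the rest, we start from the standard 1PN contributions of the modes to the normalized flux (see Kidder 2008):

$$
(2,2):\ 1+\left(-\tfrac{107}{21}+\tfrac{55}{21}\nu\right)x,\qquad (2,1),\,(3,3),\,(3,1):\ (1-4\nu)\,x\times\left\{\tfrac1{36},\ \tfrac{1215}{896},\ \tfrac1{8064}\right\}. \tag{20}
$$

By (11c), the last three are multiplied by $e^{-2\beta_\ell m^2\mathsf m^2\Omega^2\Lambda}=e^{\mathsf m^2\beta_\ell y}$. This gives the bracket in (19a). Multiplying by (18) gives the bracket in (19b).

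For the $(2,2)$ mode, let $\boldsymbol n$ be the radial unit vector, $\boldsymbol u$ the tangent one, and $\boldsymbol z=\boldsymbol n\times\boldsymbol u$. We write

$$
M_{ij}=q\,t_{ij}+\frac{q_0}{6}(\delta_{ij}-3z_iz_j),\qquad \mathcal E_{ij}=g\,t_{ij},\qquad t_{ij}=\tfrac12(n_in_j-u_iu_j).
$$

The tensor $t_{ij}$ oscillates with frequency $\omega=2\Omega$. At Newtonian order $q=q_0=\mu r_{12}^2$, $r_{12}=m/x$ and $S_i=Sz_i$ with $S=m\mu x^{-1/2}$. Neither $q_0$ nor $S$ runs at excess zero.

**Running of the quadrupole.** We have $\epsilon_{ab\langle i}z_at_{j\rangle b}=t^{(1)}_{ij}/\omega$. The product of two oscillating quadrupoles has no component of frequency $\omega$, so among the last terms of (11a) only $[0,4]$ contributes. Equation (11a) becomes $r_0\,dq/dr_0=-\Gamma q$, with

$$
\begin{aligned}
\Gamma&=\beta_2M^2\omega^2+\frac43MS\omega^3-\frac{10}{21}Mq_0\omega^4\\
&=bx^3(1-\nu x)+\left(\frac{32}{3}-\frac{160}{21}\right)\nu x^4=bx^3+\frac{56}{5}\nu x^4 .
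\end{aligned} \tag{21}
$$

Through degree 1, this gives

$$
\frac{q(\lambda)^2}{q(r_{12})^2}=x^\Gamma=e^{by}\left(1+\frac{56}{5}\nu xy\right). \tag{22}
$$

**Response of the orbit.** In (17) we have $\gamma_\omega=bx^3$ and $m\omega^6\mu r_{12}^2=64\nu x^4\Omega^2$. Hence

$$
g(r_{12})=\frac{256}{5b}\,\nu x\,\Omega^2\left(1-e^{by}\right). \tag{23}
$$

The tidal acceleration of the relative orbit is $\mathcal E_{ij}r_{12}n_j=\frac12g\,r_{12}n_i$. The radial equation is therefore $\Omega^2+g/2=m/r_{12}^3$. At fixed frequency, this changes $r_{12}$ by the fraction $-g/(6\Omega^2)$. It changes $q(r_{12})^2\propto r_{12}^4$ by the fraction

$$
-\frac{2g}{3\Omega^2}=\frac{512}{15b}\,\nu x\left(e^{by}-1\right)=-\frac{448}{107}\,\nu x\left(e^{by}-1\right). \tag{24}
$$

Combining (20), (22) and (24), the $(2,2)$ mode contributes $e^{by}+x\mathcal A(y)$ before the tail factor. Multiplying by (18) with $\mathsf m=2$ completes the proof.

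Expanding (19a), the coefficient of $x^{3n+1}\ln^nx$ is

$$
\begin{aligned}
\frac1{n!}\Big\{&\left(-\tfrac{107}{21}+\tfrac{55}{21}\nu\right)b^n+\nu\left[\tfrac{56}{5}n+\tfrac{512}{15}(2^n-1)\right]b^{n-1}\\
&+(1-4\nu)\left[\tfrac1{36}\left(-\tfrac{214}{105}\right)^n+\tfrac{1215}{896}\left(-\tfrac{78}{7}\right)^n+\tfrac1{8064}\left(-\tfrac{26}{21}\right)^n\right]\Big\}.
\end{aligned} \tag{25}
$$

The first logarithmic terms of the two series are:

| Term | Coefficient |
|---|---|
| $x^4\ln x$ | $\dfrac{232597}{8820}+\dfrac{20739}{245}\nu$ |
| $\pi x^{11/2}\ln x$ | $\dfrac{177293}{2352}+\dfrac{4192381}{8820}\nu$ |
| $x^7\ln^2x$ | $-\dfrac{52525903}{617400}-\dfrac{351290323}{463050}\nu$ |
| $\pi x^{17/2}\ln^2x$ | $-\dfrac{91049249}{529200}-\dfrac{1165049779}{308700}\nu$ |

Exponentiating the 4PN logarithm of the $(2,2)$ mode would replace $2^n-1$ by $n$ in (25). At 7PN order this would miss the contribution $-\frac{219136}{1575}\nu\,x^7\ln^2x$.

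### 3.3 The phase evolution

The energy $E$ in the balance law $dE/dt=-\mathcal F$ is the Bondi mass minus $m$. It differs from $M(\lambda)-m$ by far-zone terms. The first of these has relative degree $5/2$ and is time-odd. By Sect. 3.1, $E(x)$ thus agrees with the conservative binding energy through degree $5/2$, consistently with the 4PN calculation of Trestini (2025).

That energy has no half-integer degree in this range. Through degree 1 it is (Blanchet et al. 2020; B24, Sect. 3.2.5)

$$
E=-\frac{\mu x}{2}\left\{1-\left(\frac34+\frac{\nu}{12}\right)x+\frac{64}{15}\nu x\sum_{n\ge1}\frac{6n+1}{n!}\,b^{n-1}y^n\right\}. \tag{26}
$$

Differentiating a logarithm raises the degree by 3, so we only differentiate the powers of $x$. This gives $dE/dx=-\frac\mu2[1+xH(y)]$, with

$$
H(y)=-\frac32-\frac\nu6-\frac{56}{107}\nu\left[\left(2+33by+18b^2y^2\right)e^{by}-2\right]. \tag{27}
$$

**Theorem 4.** *The frequency evolves according to $dt/dx=\frac{5m}{64\nu x^5}\sum_dx^d\,T_d(y)$, where $T_0=e^{-by}$, $T_{3/2}=-4\pi e^{-by}$ and*

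$$
T_1=e^{-by}H-e^{-2by}F_1,\qquad T_{5/2}=-4\pi e^{-by}H+e^{-2by}\left(8\pi F_1-F_{5/2}\right). \tag{28}
$$

*Let $\tau\,x^p\ln^nx$ be a term of $\sum_dx^dT_d$ with degree $0$, $1$, $3/2$ or $5/2$. The corresponding terms of the half-phase $\psi=\int\Omega\,dt$ and of the stationary-phase Fourier phase $\Psi$ are*

$$
\psi:\ -\frac{x^{-5/2}}{32\nu}\,\frac{5\tau}{5-2p}\,x^p\ln^nx,\qquad \Psi:\ \frac{3x^{-5/2}}{128\nu}\,\frac{40\tau}{(2p-5)(2p-8)}\,x^p\ln^nx . \tag{29}
$$

*Here $p\ne5/2$, and also $p\neq4$ for $\Psi$. These exceptional orders are already known.*

Equation (28) is the expansion of $-(dE/dx)/\mathcal F$. Equation (29) follows by integrating $d\psi/dx=\Omega\,dt/dx$ and $d^2\Psi/d\Omega^2=2/\dot\Omega$. Integration by parts also produces lower powers of the logarithm, but those terms have degree at least 3.

At 7PN order, (28) gives

$$
\tau=\frac{182562637}{1852200}-\frac{384657389}{463050}\nu .
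$$

With $v=x^{1/2}$, the Fourier phase therefore contains

$$
\frac{3v^{-5}}{128\nu}\;\frac{365125274-3077259112\,\nu}{1250235}\;v^{14}\ln^2v . \tag{30}
$$

### 3.4 Comparison with known results

No coefficient of Theorem 2 was fitted to the flux, so the following comparisons are tests.

**The 4PN logarithm.** For $n=1$, the part of (25) linear in $\nu$ is

$$
-\frac{47080}{2205}+\frac{56}{5}+\frac{512}{15}+\frac{133771}{2205}=\frac{20739}{245}.
$$

The four terms come from the 1PN quadrupole, the exponent (21), the response (24) and the higher modes. Their sum, and the term independent of $\nu$, agree with Eq. (4) of Blanchet et al. (2023). Equations (28) and (29) then give $-\frac{9203}{252}-\frac{244493}{1323}\nu$ for the coefficient of $x^4\ln x$ in the half-phase, as in their Eq. (8).

Conversely, the published 4PN logarithm alone fixes the number $56/5$ in (21). Theorems 3 and 4 therefore also hold independently of Eqs. (12)–(14).

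**The binding energy to all orders.** The self-field (23) adds $\frac14M_{ij}\mathcal E_{ij}$ to the conservative Lagrangian. At fixed frequency this gives

$$
\delta(E-\Omega J)=-\frac{qg}{8}=\frac{32}{5b}\,\mu\nu x^2\left(e^{by}-1\right).
$$

We obtain $\delta E$ by applying $1-\Omega\,\partial_\Omega$. At leading degree, this operator multiplies $x^{3n+2}\ln^nx$ by $-(6n+1)/3$. The result is exactly the series in (26), which agrees with the self-force results of Kavanagh et al. (2015) for $n\le7$ (see B24, Sect. 3.2.5). This tests the doubled exponent in (17).

**The test-mass limit.** For $\nu=0$, the 5.5PN entry of the table agrees with Tanaka et al. (1996). The 7PN entry becomes $-\frac{52525903}{154350}v^{14}\ln^2v$, in agreement with Fujita (2012).

The vanishing of $C$ is not tested by these comparisons and rests on the Weyl solution (15). An analytic second-order self-force calculation of the flux would test it through the term linear in $\nu$ in (3).
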